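\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\title{Forests and frameworks in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that a graph has a minimally rigid placement in $\ell_\infty^d$ exactly when it is an edge-disjoint union of $d$ spanning trees. Equivalently, the largest rank of the rigidity matrix of any graph should equal the largest number of its edges that can be covered by $d$ forests. This is known for $d\le 2$. We prove the asymptotic form of the conjecture: the ratio of the two numbers tends to $1$ as $d\to\infty$, uniformly over all graphs.

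We also show that a union of $d-64(d\log\Delta)^{2/3}$ forests is independent in $\ell_\infty^d$, where $\Delta\ge d$ is any bound on its degrees. In particular, all graphs of maximum degree at most $(2-o(1))d$ are independent, and the constant $2$ is optimal. The exact conjecture remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper concerns the rigidity of bar-joint frameworks in $\ell_\infty^d$, the space $\R^d$ with the maximum norm. One places the vertices of a graph in this space and asks how many of the resulting edge lengths can be varied independently of each other.

The question has a concrete combinatorial form. In a typical placement the length of each edge is attained in a single coordinate, which we regard as the colour of that edge. The lengths are independent when every colour class is a forest, and the framework is rigid when every colour class is a connected spanning subgraph \cite{KP14,Kit15}. A minimally rigid graph is therefore an edge-disjoint union of $d$ spanning trees. Kitson and Power proved the converse in the plane \cite{KP14}, as a counterpart of Laman's theorem, and Kitson extended it to all polyhedral norms on $\R^2$ \cite{Kit15}. The converse is conjectured to hold in every dimension (see \cite[Section 2]{CK20}). If $\rho_d(G)$ denotes the largest rank of the rigidity matrix of $G$ in $\ell_\infty^d$, and $r_d(G)$ the largest number of edges in a union of $d$ forests of $G$, then the conjecture says that $\rho_d(G)=r_d(G)$ for all graphs $G$.

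Little is known for $d\geq 3$. One difficulty is that rigidity is not a generic property in $\ell_\infty^d$: different open sets of placements give different colourings, and a good one has to be constructed. The closest earlier result we know of is due to Dewar, who constructed rigid placements of the complete graphs $K_n$ for all $n\ge 2d$ \cite[Proposition 3.12]{Dew25}. For the parallel conjecture in $\ell_q^d$, with $1<q<\infty$ and $q\neq2$, Dewar, Kitson and Nixon obtained independence for unions of $d$ forests under the assumption that the minimum degree is at most $d+1$ and the maximum degree at most $d+2$ \cite{DKN22}. For general graphs in $\ell_\infty^d$ we are not aware of an estimate better than $\rho_d(G)\ge\frac12 r_d(G)$, which comes from inserting the vertices one at a time (Example \ref{ex:half}).

We remove this factor of two. For every graph $G$ and every $d\ge3$ we prove that
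$$
\Big(1-64\,\frac{(\log d)^{2/3}}{d^{1/3}}\Big)\, r_d(G)\ \le\ \rho_d(G)\ \le\ r_d(G).
$$
Moreover, a union of $(1-o(1))d$ forests has a placement in which \emph{all} edge lengths are independent, provided its degrees are at most $\exp(o(\sqrt d))$. The number of vertices is unrestricted. We emphasize that these results settle the conjecture only asymptotically. We do not prove the equality $\rho_d=r_d$ for any fixed $d\ge 3$.

The placements are small perturbations of corners of the cube. We divide the coordinates into blocks, called channels, and push the vertices outwards along channels, one after the other and by rapidly decreasing amounts. If the corners are random, each push at a vertex decides the channel of about half of its undecided edges, and leaves it to the other endpoints to give them distinct colours. The main point is that the pushes can be ordered so that, in expectation, no vertex is left with essentially more edges than the largest out-degree in an optimal orientation of the graph. The remaining ingredients are standard: the colouring criterion of \cite{KP14,Kit15}, duality for the assignment problem, Chernoff's inequality and the local lemma.

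\medskip

In Section \ref{sect:prelim} we recall the description of the rigidity matrix by monochrome subgraphs, state the conjecture, and treat degenerate graphs by means of optimal assignments.

In Section \ref{sect:schedules} we introduce schedules, which record the order of the pushes. We show that every orientation gives rise to a schedule with small loads (Proposition \ref{prop:schedule}), and we associate a placement to each labelled schedule (Proposition \ref{prop:placement}).

Section \ref{sect:random} is devoted to random labellings. There we obtain the estimate for the rank of an arbitrary graph (Theorem \ref{thm:rank}) and the independence result (Theorem \ref{thm:indep}).

\section{Preliminaries on frameworks and monochrome subgraphs}
\label{sect:prelim}

All graphs are finite and simple. We write $[m]=\{1,\ldots,m\}$, and logarithms are natural.

\subsection{Frameworks in the maximum norm}
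We give the definitions in the form in which we use them; see \cite{KP14,Kit15,Dew25} for the general theory.

\begin{defn}
Let $G=(V,E)$ be a graph. A {\em placement} of $G$ in $\ell_\infty^d$ is a map $p=(p_1,\ldots,p_d):V\to\R^d$. An edge $vw$ is {\em strict} if $p(v)\ne p(w)$ and there is exactly one $k\in[d]$ with
$$
|p_k(v)-p_k(w)|=\|p(v)-p(w)\|_\infty .
$$
This $k$ is the {\em colour} of the edge. The placement is {\em well-positioned} if all edges are strict.
\end{defn}

Near a well-positioned placement, the map $p\mapsto(\|p(v)-p(w)\|_\infty)_{vw\in E}$ is linear. Its matrix is the {\em rigidity matrix} $R(G,p)$. The row of an edge $vw$ of colour $k$ has entries $\pm1$ and $\mp1$ in the columns $(v,k)$ and $(w,k)$, and zeros elsewhere. Thus $R(G,p)$ is a direct sum of oriented incidence matrices, and
\begin{equation}
\label{eq:rank}
\rank R(G,p)=\sum_{k=1}^d\rk(E_k),
\end{equation}
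where $E_k$ is the set of edges of colour $k$ and $\rk(E_k)$ is the size of a largest forest in $E_k$.

\begin{defn}
We let $\rho_d(G)$ be the maximum of $\rank R(G,p)$ over all well-positioned placements $p$ in $\ell_\infty^d$. The graph $G$ is {\em independent} in $\ell_\infty^d$ if $\rho_d(G)=|E|$, and {\em minimally rigid} if $\rho_d(G)=|E|=d(|V|-1)$. We let $r_d(G)$ be the largest number of edges in a union of $d$ forests of $G$.
\end{defn}

The number $\rho_d(G)$ is also the dimension of the set of all vectors of edge lengths that $G$ can have in $\ell_\infty^d$ ({\em cf.} \cite{SW15}). By \eqref{eq:rank} we have $\rho_d(G)\le r_d(G)$.

\begin{conj}
\label{conj}
Every edge-disjoint union of $d$ spanning trees is minimally rigid in $\ell_\infty^d$.
\end{conj}

\begin{lma}
\label{lma:strict}
Let $p$ be any placement of $G$ in $\ell_\infty^d$. If $F\subseteq E$ is a set of strict edges whose colour classes are forests, then $\rho_d(G)\ge|F|$. In particular, $\rho_d(H)\le\rho_d(G)$ for every subgraph $H$ of $G$.
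\end{lma}
\proof
A strict edge stays strict, with the same colour, under small perturbations of $p$. The placements that are not well-positioned lie in a finite union of hyperplanes. We may therefore assume that $p$ is well-positioned, and apply \eqref{eq:rank}. For the last statement, extend an optimal placement of $H$ arbitrarily, and let $F$ consist of a largest forest of $H$ in each colour.
\endproof

Conjecture \ref{conj} is equivalent to the equality $\rho_d(G)=r_d(G)$ for all $G$. Indeed, the unions of $d$ forests are the independent sets of a matroid, and $K_n$ contains $d$ edge-disjoint spanning trees for $n\ge2d$. Hence every union of $d$ forests is a subgraph of an edge-disjoint union of $d$ spanning trees, and subgraphs of independent graphs are independent.

\subsection{Optimal assignments and degenerate graphs}
Call a finite family of vectors {\em generic} if all their coordinates together are linearly independent over $\Q$. The next lemma is the classical duality for the assignment problem \cite{Kuh55}, in the case of a unique optimum.

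\begin{lma}
\label{lma:assignment}
Let $x_1,\ldots,x_j\in\R^r$ be generic, with $j\le r$. There is a non-empty open set of vectors $y\in\R^r$ such that each $y+x_i$ has a unique largest coordinate, and these coordinates occupy $j$ different positions.
\end{lma}
\proof
By adding vectors we may assume that $j=r$. The sums $\sum_i x_i(\sigma(i))$ are distinct for distinct permutations $\sigma$, and after renumbering the coordinates the largest one belongs to the identity. Give the arc $(i,k)$ of the complete digraph on $[r]$ the length $x_i(i)-x_i(k)$. Comparing the identity with a cyclic permutation shows that every directed cycle has positive length. This remains true when all arc lengths are reduced by a small $\delta>0$. Let $y(k)$ be the least reduced length of a directed walk ending at $k$. Then
$$
y(k)+x_i(k)\le y(i)+x_i(i)-\delta\qquad(k\ne i),
$$
so that a neighbourhood of $y$ has the required property.
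\endproof

Recall that a graph is {\em $r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbours.

\begin{prop}
\label{prop:degenerate}
Let $(V,F)$ be an $r$-degenerate graph. There is a map $x:V\to\R^r$ such that
\begin{enumerate}
\item for every $vw\in F$ the vector $x(v)+x(w)$ has a unique largest coordinate;
\item for every $k\in[r]$, the edges for which this coordinate is the $k$'th form a forest.
\end{enumerate}
\end{prop}
\proof
We choose the vectors in the given order, keeping the family generic. At the vertex $v$ we apply Lemma \ref{lma:assignment} to the vectors of the earlier neighbours, and take $x(v)$ in the resulting open set. For each $k$, every vertex then has at most one edge with position $k$ leading to an earlier vertex. Such a set of edges contains no cycle.
\endproof

\begin{lma}
\label{lma:extension}
If $v$ has degree at most $d$ in $G$ and $G-v$ is independent in $\ell_\infty^d$, then so is $G$.
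\end{lma}
\proof
Take a well-positioned placement $p$ of $G-v$ whose colour classes are forests, and perturb it so that it is generic. Apply Lemma \ref{lma:assignment} to the vectors $p(w)$, for $w$ adjacent to $v$, and put $p(v)=-y-(R,\ldots,R)$. For large $R$ all coordinates of $p(w)-p(v)$ are positive. The edges at $v$ are then strict and have distinct colours, so they create no monochrome cycle.
\endproof

\begin{ex}
\label{ex:half}
A union of $a$ forests is $(2a-1)$-degenerate, and hence independent in $\ell_\infty^d$ for $d\geq 2a-1$. Keeping the $\lceil d/2\rceil$ largest of $d$ disjoint forests gives $\rho_d(G)\ge\frac12r_d(G)$. The factor two is inherent in this proof of independence: a $k$-regular graph is not $(k-1)$-degenerate, although it has only $k/2$ edges per vertex.
\end{ex}

\subsection{Two probabilistic tools}
If $N$ is a sum of independent random variables with values in $\{0,1\}$, then Chernoff's inequality \cite[Theorems 2.1 and 2.8]{JLR00} states that
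\begin{equation}
\label{eq:chernoff}
\P(N\ge\E N+z)\le\exp\Big(-\frac{z^2}{2(\E N+z/3)}\Big)\qquad(z>0).
\end{equation}
We also need the local lemma of Erd\H os and Lov\'asz, in the form of \cite[Corollary 5.1.2]{AS16}. Suppose that each of finitely many events has probability at most $q$, and is mutually independent of a set of all but at most $D$ of the others. If $\mathrm{e}\,q(D+1)\le1$, then with positive probability none of the events occurs.

\section{Schedules, channels and placements}
\label{sect:schedules}

This section contains the deterministic part of the construction. We fix a graph $G=(V,E)$ and an integer $T\ge1$.

\begin{defn}
\label{defn:schedule}
A {\em call} of a vertex $v$ is a pair $(v,t)$ with $t\in[T]$. A {\em schedule} of depth $T$ is a linear order $\prec$ on the set of all calls such that $(v,1)\prec\cdots\prec(v,T)$ for every $v$.

The {\em calls at an edge} $e=vw$ are the $2T$ calls of $v$ and of $w$. We write $i_e(w,t)\in[2T]$ for the position of $(w,t)$ among them, and we say that $(w,t)$ is {\em timely} at $e$ if $(w,t)\prec(v,T)$. The {\em load} of a vertex $v$ is
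$$
\lambda(v)=\sum_{e=vw\in E}\ \ \sum_{t\,:\,(w,t)\prec(v,T)}2^{-i_e(w,t)} .
$$
\end{defn}

One should think of each call at $e$ as an attempt to hand $e$ to its other endpoint, which succeeds with probability $\frac12$. The first success is final. The load of $v$ is then the expected number of edges handed to $v$ before its own last call.

\begin{ex}
Order the vertices, and call each of them $T$ times in a row. The load of $v$ is $1-2^{-T}$ times the number of its earlier neighbours. Such schedules give essentially no more than degeneracy does.
\end{ex}

\begin{ex}
Let $V=[n]$ and $T\ge2$. First call $1,\ldots,n$ once each, and then call each of $n,\ldots,1$ a further $T-1$ times in a row. An edge $vw$ with $v<w$ contributes $\frac12$ to the load of $w$, and $2^{-2}+\cdots+2^{-T-1}<\frac12$ to the load of $v$. Hence every load is at most half of the degree.
\end{ex}

\subsection{Schedules associated to orientations}
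The last example is adequate for regular graphs. In general, a vertex of high degree can afford only a small share of its edges, and this share has to depend on the edge. The following result shows that repeated halving can always achieve this, without any loss.

\begin{prop}
\label{prop:schedule}
Suppose that $G$ has an orientation in which all out-degrees are at most $a$. Then for every $T$ there is a schedule of depth $T$ with $\lambda(v)\le a$ for all $v\in V$.
\end{prop}
\proof
We list the calls one by one. At any stage, a vertex is {\em active} if it has been called fewer than $T$ times, and an edge is active if both its endpoints are. Let $n_e$ be the number of calls at $e$ listed so far, and let $\lambda'(v)$ be the contribution of the listed calls to the load of $v$. We maintain the property that there exist numbers $y(v,e)\ge0$, one for each endpoint $v$ of each active edge $e$, such that
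\begin{align}
y(v,e)+y(w,e)&=2^{-n_e} &&\text{for every active edge } e=vw,\label{eq:edge}\\
\lambda'(v)+\sum_{e\ni v\text{ active}}y(v,e)&\le a &&\text{for every } v\in V.\label{eq:vertex}
\end{align}
At the start we put $y(v,e)=1$ if $v$ is the tail of $e$, and $y(v,e)=0$ otherwise.

Suppose that some vertex is still active. The non-negative solutions of \eqref{eq:edge} and \eqref{eq:vertex} form a non-empty compact set, and we choose one that minimizes $\sum y(v,e)^2$. Draw an arc from $v$ to $w$ whenever $e=vw$ is active and $y(v,e)>y(w,e)$. This digraph has no directed cycle. Otherwise we could, for each arc $(v,w)$ of the cycle, move the same small amount from $y(v,e)$ to $y(w,e)$. This would leave the left-hand sides of \eqref{eq:edge} and \eqref{eq:vertex} unchanged and decrease the sum of squares.

Hence there is an active vertex $w$ without outgoing arcs. By \eqref{eq:edge},
\begin{equation}
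\label{eq:sink}
y(v,e)\ge2^{-n_e-1}\qquad\text{for every active edge } e=vw \text{ at } w.
\end{equation}
We append the next call of $w$ to the list. It is timely precisely at the active edges $e=vw$, and its position there is $n_e+1$. For each such edge $\lambda'(v)$ increases by $2^{-n_e-1}$, and we decrease $y(v,e)$ by the same amount. The new numbers are non-negative by \eqref{eq:sink}. Inequality \eqref{eq:vertex} is unaffected, and \eqref{eq:edge} holds with the new value of $n_e$. If $w$ has now become inactive we drop the numbers belonging to its edges, which preserves both conditions.

After $T|V|$ steps all calls have been listed, and \eqref{eq:vertex} reads $\lambda(v)\le a$.
\endproof

\subsection{Placements associated to labelled schedules}
Next we realize the handing over of edges geometrically. Fix a schedule of depth $T$ and an integer $m\ge T$. The elements of $[m]$ will be called {\em channels}.

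\begin{defn}
\label{defn:labelling}
A {\em labelling} assigns to each vertex $v$ a {\em label} $(c_v,s_v)$, consisting of an injection $c_v:[T]\to[m]$ and a sign vector $s_v\in\{\pm1\}^m$. The channel of the call $(v,t)$ is $c_v(t)$. A channel $c$ {\em separates} the edge $vw$ if $s_v(c)\ne s_w(c)$.

An edge is {\em caught} by the first call at that edge whose channel separates it, if there is such a call. If $vw$ is caught by a call $(w,t)$ of $w$, we say that it is {\em sent to $v$ through the channel $c_w(t)$}.
\end{defn}

\begin{prop}
\label{prop:placement}
Fix a labelling, and let $r\ge1$ be an integer with $mr\le d$. Let $F$ be a set of caught edges such that, for every vertex $v$ and channel $c$, at most $r$ edges of $F$ are sent to $v$ through $c$. Then $\rho_d(G)\ge|F|$.
\end{prop}
\proof
Number the calls from $1$ to $M=T|V|$ in the order of the schedule. Put $h(v,c)=4^{-j}$ if call number $j$ is a call of $v$ with channel $c$, and $h(v,c)=0$ if $v$ has no call with channel $c$.

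Suppose that $vw$ is sent to $v$ through $c$ by call number $j$, and write $\eta=4^{-j}$. Every other call at $vw$ with a separating channel comes later. Therefore
\begin{equation}
\label{eq:heights}
h(w,c)=\eta,\qquad h(v,c)\le\eta/4,\qquad h(v,c'),\,h(w,c')\le\eta/4
\end{equation}
for all channels $c'\ne c$ that separate $vw$.

Let $F_c$ be the set of edges of $F$ that are sent through $c$. Order the vertices by decreasing $h(\cdot,c)$, breaking ties arbitrarily. By \eqref{eq:heights} each edge of $F_c$ is sent to its later endpoint, so $(V,F_c)$ is $r$-degenerate. Let $x^c:V\to\R^r$ be the map given by Proposition \ref{prop:degenerate}. After multiplying it by a positive constant we may assume that all its entries have absolute value less than $\delta=4^{-M}/8$. We define a placement with coordinates indexed by $(c,k)\in[m]\times[r]$ by
$$
p_{c,k}(v)=s_v(c)\big(1+h(v,c)+x^c_k(v)\big),
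$$
and we set the remaining $d-mr$ coordinates equal to zero.

Let $vw\in F_c$, with $\eta$ as above, so that $2\delta\le\eta/4$. In the channel $c$ we have
$$
|p_{c,k}(v)-p_{c,k}(w)|=2+h(v,c)+h(w,c)+x^c_k(v)+x^c_k(w)>2+\tfrac34\eta .
$$
In any other channel $c'$ that separates $vw$, \eqref{eq:heights} gives
$$
|p_{c',k}(v)-p_{c',k}(w)|<2+\tfrac12\eta+2\delta\le2+\tfrac34\eta .
$$
In a channel that does not separate $vw$, the coordinates of $v$ and $w$ differ by at most $\frac14+2\delta<1$. Consequently $vw$ is strict and has colour $(c,k)$, where $k$ is the position of the largest coordinate of $x^c(v)+x^c(w)$. By the choice of $x^c$ the colour classes of $F$ are forests, and Lemma \ref{lma:strict} applies.
\endproof

\section{Frameworks associated to random labellings}
\label{sect:random}

We now choose all injections $c_v$ and all sign vectors $s_v$ uniformly and independently at random. For a vertex $v$ and a channel $c$, let $N(v,c)$ be the number of edges that are sent to $v$ through $c$ by a timely call. We have
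$$
N(v,c)=\sum_{w\,:\,vw\in E}I_w,
$$
where $I_w$ indicates whether the edge $vw$ is counted.

\subsection{The number of edges in a channel}
The attempts at an edge are not quite independent, since its two endpoints may use the same channel. The effect of this is small when there are many channels.

\begin{lma}
\label{lma:mean}
Suppose that $m\ge8T$.
\begin{enumerate}
\item Each edge is caught by a timely call with probability at least $1-2^{-T}$.
\item Conditionally on any value of the label of $v$, the variables $I_w$ are independent, and $N(v,c)$ has mean at most $(1+8T/m)\,\lambda(v)/m$.
\end{enumerate}
\end{lma}
\proof
For (1), let $e=vw$ with $(w,T)\prec(v,T)$. All calls at $e$ up to and including $(w,T)$ are timely. The calls of $w$ have $T$ distinct channels, and the probability that none of these separates $e$ is $2^{-T}$.

For (2), fix the label of $v$. Then $I_w$ depends only on the label of $w$, which gives independence. Fix a neighbour $w$ and a call $(w,t)$ that is timely at $e=vw$, and write $i_t=i_e(w,t)$. Let $A$ be the set of channels of the calls of $v$ that precede $(w,t)$, and let $B=\{c_w(1),\ldots,c_w(t-1)\}$. The set $A$ is fixed, and $|A|+|B|=i_t-1$. The call $(w,t)$ sends $e$ through $c$ exactly when $c_w(t)=c$, the channel $c$ separates $e$, and no channel in $A\cup B$ does. Given an injection $c_w$ with $c_w(t)=c$, the probability of this is zero if $c\in A$, and otherwise it is
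$$
2^{-1-|A\cup B|}=2^{-i_t}\,2^{|A\cap B|}.
$$
Conditionally on $c_w(t)=c$, the set $B$ is a uniformly random subset of $[m]\setminus\{c\}$ of size $t-1$. With $u=2T/m\le\frac14$, we find for this conditional distribution that
$$
\E\,2^{|A\cap B|}=\sum_{S\subseteq A}\P(S\subseteq B)\le\Big(1+\frac{t-1}{m-1}\Big)^{T}\le \mathrm{e}^{(t-1)u}.
$$
Since $c_w(t)=c$ has probability $1/m$, it follows that
$$
\E I_w\le\frac1m\sum_t2^{-i_t}\mathrm{e}^{(t-1)u},
$$
where the sum runs over the timely calls of $w$ at $e$. If there are any, they form an initial segment of the calls of $w$, and $i_t\ge i_1+t-1$. Using $\mathrm{e}^u\le1+\frac43u\le\frac43$ we get
$$
\sum_t2^{-i_t}\big(\mathrm{e}^{(t-1)u}-1\big)\le2^{-i_1}\sum_{j\ge0}2^{-j}\big(\mathrm{e}^{ju}-1\big)=2^{-i_1}\,\frac{2(\mathrm{e}^u-1)}{2-\mathrm{e}^u}\le4u\,2^{-i_1}.
$$
Hence $\E I_w\le(1+4u)m^{-1}\sum_t2^{-i_t}$, and summing over $w$ proves (2).
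\endproof

Both of our theorems use the same parameters. Given $\Delta\ge d\ge3$, put
\begin{equation}
\label{eq:param}
\begin{gathered}
L=\log\Delta,\qquad\eps=(L^2/d)^{1/3},\qquad T=\lceil6L\rceil,\\
m=\lceil L/\eps\rceil,\qquad\mu=d/m,\qquad r=\lfloor\mu\rfloor .
\end{gathered}
\end{equation}
Suppose that $64\eps<1$. Since $L>1$, we have $T\le7L$ and $64L\le L/\eps\le m\le2L/\eps$. Together with $6\log 2>4$ this yields
\begin{equation}
\label{eq:bounds}
m\ge8T,\qquad\frac{8T}m\le56\eps,\qquad\mu\ge\frac L{2\eps^2},\qquad2^{-T}\le\Delta^{-4}.
\end{equation}
In particular $r\ge1$ and $m\le mr\le d$. Note also that an integer which exceeds $r$ exceeds $\mu$.

\subsection{The rank of an arbitrary graph}
The asymptotic form of Conjecture \ref{conj} follows by discarding the edges that do not fit into their channel.

\begin{thm}
\label{thm:rank}
For every graph $G$ and every $d\ge3$ we have
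$$
\Big(1-64\,\frac{(\log d)^{2/3}}{d^{1/3}}\Big)\,r_d(G)\le\rho_d(G)\le r_d(G).
$$
\end{thm}
\proof
The upper bound is a consequence of \eqref{eq:rank}. For the lower bound we take $\Delta=d$ in \eqref{eq:param}, and we may assume that $64\eps<1$. By Lemma \ref{lma:strict} we may also assume that $G$ itself is a union of $d$ forests, so that $r_d(G)=|E|$. Orienting each tree towards a root gives an orientation with out-degrees at most $d$. By Proposition \ref{prop:schedule} there is a schedule of depth $T$ with all loads at most $d$. We label it at random.

Start with the set of edges that are caught by a timely call. For each $v$ and $c$, delete $(N(v,c)-r)_+$ of those that are sent to $v$ through $c$, and let $F$ be what remains. By Proposition \ref{prop:placement} we have $\rho_d(G)\ge|F|$ for every labelling, so it is enough to estimate $\E|F|$.

Fix $v$ and $c$, and condition on the label of $v$. Write $N=N(v,c)$ and $N_w=N-I_w$. Since $N>r$ implies $N>\mu$,
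$$
(N-r)_+\le\frac N\mu\,(N-r)_+=\frac1\mu\sum_wI_w\,(1+N_w-r)_+ .
$$
By Lemma \ref{lma:mean} and \eqref{eq:bounds}, the variable $N_w$ is independent of $I_w$ and has mean at most $(1+56\eps)\mu\le2\mu$. Being a sum of independent indicators, it has variance at most its mean. As $r>\mu-1$ and $\mu\ge1/(2\eps^2)$, we obtain
\begin{align*}
\E(1+N_w-r)_+&\le\E|N_w-\E N_w|+(1+\E N_w-r)_+\\
&\le\sqrt{2\mu}+56\eps\mu+2\le59\eps\mu .
\end{align*}
Thus $\E(N-r)_+\le59\eps\,\E N$. This inequality survives averaging over the label of $v$. Since $\sum_{v,c}N(v,c)\le|E|$, the expected number of deleted edges is at most $59\eps|E|$.

By Lemma \ref{lma:mean}(1), the expected number of edges not caught by a timely call is at most $d^{-4}|E|\le\eps|E|$. We conclude that $\E|F|\ge(1-60\eps)|E|$.
\endproof

The kernel of $R(G,p)$ is the space of infinitesimal flexes, and it contains the $d$-dimensional space of translations. Theorem \ref{thm:rank} therefore has the following consequence.

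\begin{corl}
Let $d\ge 3$, and let $G$ be a graph on $n$ vertices that contains $d$ edge-disjoint spanning trees. Then $G$ has a well-positioned placement in $\ell_\infty^d$ whose space of infinitesimal flexes, modulo translations, has dimension at most $64(d\log d)^{2/3}(n-1)$.
\end{corl}

\subsection{Independence}
If the degrees are not too large, a slightly smaller number of forests allows us to keep every edge.

\begin{thm}
\label{thm:indep}
Let $\Delta\ge d\ge3$, and let $G$ be a graph of maximum degree at most $\Delta$. Suppose that $G$ is a union of $a$ forests, or more generally that it has an orientation with all out-degrees at most $a$, where
$$
a\le d-64\,(d\log\Delta)^{2/3}.
$$
Then $G$ is independent in $\ell_\infty^d$.
\end{thm}
\proof
With the parameters \eqref{eq:param} the hypothesis reads $a\le(1-64\eps)d$. If $64\eps\ge1$ then $G$ has no edges, so we assume that $64\eps<1$. In particular $\Delta\ge d>64^3$. Take the schedule of depth $T$ given by Proposition \ref{prop:schedule}, and label it at random.

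Conditionally on the label of $v$, Lemma \ref{lma:mean} shows that $N(v,c)$ is a sum of independent indicators with mean at most
$$
(1+56\eps)(1-64\eps)\mu\le(1-8\eps)\mu .
$$
Applying \eqref{eq:chernoff} with $z=8\eps\mu$ and averaging over the label of $v$, we find that
$$
\P\big(N(v,c)>r\big)\le\exp(-32\eps^2\mu)\le\Delta^{-16}.
$$

Let $\mathcal B_v$ be the event that some edge at $v$ is not caught by a timely call, or that $N(v,c)>r$ for some channel $c$. Since $m\le\Delta$,
$$
\P(\mathcal B_v)\le\Delta\,2^{-T}+m\,\Delta^{-16}\le2\Delta^{-3}.
$$
The schedule is fixed, so $\mathcal B_v$ is determined by the labels of $v$ and its neighbours. It is therefore mutually independent of the events $\mathcal B_w$ with $w$ at distance more than $2$ from $v$. These include all but at most $\Delta^2$ of the other events. As $2\mathrm{e}\,\Delta^{-3}(\Delta^2+1)\le1$, the local lemma provides a labelling for which no $\mathcal B_v$ occurs. For this labelling Proposition \ref{prop:placement} applies with $F=E$.
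\endproof

\begin{corl}
\label{corl:degree}
Let $d\ge3$. Every graph of maximum degree at most
$$
2d-1-128\,(d\log (2d))^{2/3}
$$
is independent in $\ell_\infty^d$, whereas no $2d$-regular graph is.
\end{corl}
\proof
A graph of maximum degree $D$ has an orientation with out-degrees at most $(D+1)/2$. To see this, join all vertices of odd degree to a new vertex and follow an Euler tour in each component. The first claim is then Theorem \ref{thm:indep} with $\Delta=2d$. A $2d$-regular graph on $n$ vertices has $dn$ edges, while $d$ forests cover at most $d(n-1)$.
\endproof

\begin{rem}
By Lemma \ref{lma:extension}, the hypotheses of Theorem \ref{thm:indep} need only hold for the graph that remains after vertices of degree at most $d$ have been deleted repeatedly. The bound on the degrees is used only for the local lemma. We do not know whether every union of $(1-o(1))d$ forests is independent in $\ell_\infty^d$ without it.
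\end{rem}

\begin{thebibliography}{99}

\bibitem{AS16}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{CK20}
K.~Clinch and D.~Kitson.
\newblock Constructing isostatic frameworks for the $\ell^\infty$ plane.
\newblock arXiv:1807.01050.

\bibitem{Dew25}
S.~Dewar.
\newblock Uniquely realisable graphs in polyhedral normed spaces.
\newblock arXiv:2504.02139.

\bibitem{DKN22}
S.~Dewar, D.~Kitson and A.~Nixon.
\newblock Which graphs are rigid in $\ell_p^d$?
\newblock {\em J. Global Optim.} 83 (2022), 49--71.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
\newblock Wiley, 2000.

\bibitem{Kit15}
D.~Kitson.
\newblock Finite and infinitesimal rigidity with polyhedral norms.
\newblock {\em Discrete Comput. Geom.} 54 (2015), 390--411.

\bibitem{KP14}
D.~Kitson and S.~C. Power.
\newblock Infinitesimal rigidity for non-Euclidean bar-joint frameworks.
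\newblock {\em Bull. Lond. Math. Soc.} 46 (2014), 685--697.

\bibitem{Kuh55}
H.~W. Kuhn.
\newblock The Hungarian method for the assignment problem.
\newblock {\em Naval Res. Logist. Quart.} 2 (1955), 83--97.

\bibitem{SW15}
M.~Sitharam and J.~Willoughby.
\newblock On flattenability of graphs.
\newblock arXiv:1503.01489.

\end{thebibliography}

\end{document}
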